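\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Q{{\bf Q}}
\def\p{{\mathbb P}}
\def\T{{\mathbb T}}
\def\G{{\mathbb G}}
\def\ee{\mathrm{e}}
\def\HH{\mathscr{H}}
\def\LL{\mathscr{L}}
\newcommand{\pa}[1]{\overleftarrow{#1}}

\begin{document}

\begin{abstract}
In the slow regime, the highest potential reached in $n$ steps by a randomly biased walk on an infinite Galton--Watson tree is almost surely equivalent to $\frac12(\log n)^2$. Hu and Shi obtained this theorem by a multiscale second moment argument. We give a short proof under the same assumptions. Hitting probabilities are replaced by weights of minimal cutsets, which obey an exact recursion along the ladder lines of the potential. The constant $\frac12$ is then read off from a recursion for a sequence of real numbers.
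\end{abstract}

\title[Maximal potential energy via minimal cutsets]{Minimal cutsets and the maximal potential energy of biased walks on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
\label{s:intro}

Consider a supercritical Galton--Watson tree $\T$ with root $\varnothing$. We write $|x|$ for the generation of a vertex $x$ and $\pa{x}$ for its parent, and we give the root an artificial parent $\pa{\varnothing}\notin\T$. Each $x\in\T$ carries a probability vector $\omega(x,\cdot)$ with positive entries, indexed by the neighbours of $x$. These vectors are i.i.d., and $\omega(\pa{\varnothing},\varnothing):=1$. The randomly biased walk $(X_n,\,n\ge0)$ is the Markov chain with transition matrix $\omega$ and $X_0=\varnothing$. Its law is $P_\omega$, the law of the marked tree is $\P$, and $\p:=\P\otimes P_\omega$.

The model goes back to Lyons and Pemantle~\cite{LP}, after the work of Lyons~\cite{L90} on a deterministic bias; see \cite{LyPe} and \cite{Shi} for general accounts. The walk is governed by the {\bf potential} $V$, defined by $V(\pa{\varnothing})=V(\varnothing):=0$ and
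\begin{equation}
 V(y)-V(x):=\log\frac{\omega(x,\pa{x})}{\omega(x,y)},
 \qquad x\in\T,\quad \pa{y}=x.
 \label{V}
\end{equation}
Thus $V$ is a branching random walk, and $(X_n)$ is the walk on the electrical network in which the edge $\{\pa{x},x\}$ has conductance $\ee^{-V(x)}$.

We work in the boundary case of Biggins and Kyprianou~\cite{BK}:
\begin{equation}
 \E\Big(\sum_{|x|=1}\ee^{-V(x)}\Big)=1,
 \qquad
 \E\Big(\sum_{|x|=1}V(x)\,\ee^{-V(x)}\Big)=0.
 \label{boundary}
\end{equation}
With $\nu$ denoting the number of children of the root, we also require that, for some $\delta>0$,
\begin{equation}
 \E\Big(\sum_{|x|=1}\ee^{-(1+\delta)V(x)}\Big)
 +\E\Big(\sum_{|x|=1}\ee^{\delta V(x)}\Big)
 +\E(\nu^{1+\delta})<\infty.
 \label{moments}
\end{equation}

The walk is then recurrent and very slow. On non-extinction, $\max_{i\le n}|X_i|$ has order $(\log n)^3$ (Faraud, Hu and Shi~\cite{FHS}), while $|X_n|$ has order $(\log n)^2$ (Hu and Shi~\cite{HSslow}). The number of visited vertices is studied by Andreoletti and Chen~\cite{AC}, and the number of those with a high potential by Andreoletti and Kagan~\cite{AK}. Our purpose is to give a simple proof of the following theorem on the {\bf maximal potential energy} of the walk.

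\begin{theorem}[Hu and Shi~\cite{HS}]
\label{t:main}
Under \eqref{boundary} and \eqref{moments}, $\p$-almost surely on the event that $\T$ is infinite,
$$
 \lim_{n\to\infty}\frac1{(\log n)^2}\max_{0\le k\le n}V(X_k)=\frac12.
$$
\end{theorem}

The only earlier proof we know is that of \cite{HS}. To estimate the probability that one excursion reaches potential $r$, it divides $[0,r]$ into a growing number of intervals, prescribes on each an optimized bound for the drops of the potential, and controls the overshoots from one interval to the next. Its lower bound rests on three moment estimates for the number of visited vertices whose ancestral lines satisfy five constraints. The duration of the excursions is deduced from the main theorem of \cite{FHS}.

We estimate the weight of a minimal cutset instead. This quantity depends only on the successive records of the potential, and its mean can be computed one record at a time, with the same recursion giving both bounds. There is no decomposition into scales, no barrier to optimize, no sum over pairs of vertices and no spinal decomposition. Nothing from \cite{HS} or \cite{FHS} is assumed.

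Several ingredients are borrowed. From \cite{HS} we keep the reduction to one excursion, the idea of stopping a path at a large drop of the potential, the one-dimensional estimate in Lemma~\ref{l:rw}\,(iii), and the use of an embedded Galton--Watson process to reach an almost sure bound. The comparison between conductances and cutset sums on trees is due to Lyons~\cite{L90} and underlies \cite{LP}; for random cutset sums, see also Falconer~\cite{Fa}. Ladder lines are a standard tool for the smoothing transform (\cite{BK}, \cite{ABM}). Lemma~\ref{l:step} is a much easier relative of the tail estimate of A\"\i d\'ekon, Hu and Zindy~\cite[Theorem~2]{AHZ} for the number of particles absorbed at a barrier, and its proof uses the von Bahr--Esseen inequality in the manner of Biggins~\cite{B92}. What we add is the recursion \eqref{recursion}--\eqref{sandwich} and its application to the walk.

Section~\ref{s:outline} reduces Theorem~\ref{t:main} to an estimate for a single excursion and explains the method. Section~\ref{s:prelim} compares the walk with cutsets. Section~\ref{s:proof} solves the recursion and completes the proof. Three classical facts about centred random walks are proved in Appendix~\ref{s:appendix}.

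We write $[\![x,y]\!]$ for the set of vertices on the path from $x$ to $y$, ends included. The ancestors of $x$ are the elements $x_0,\dots,x_{|x|}=x$ of $[\![\varnothing,x]\!]$. We put $\overline V(x):=\max_{i\le|x|}V(x_i)$ and $\T_n:=\{x\in\T:|x|=n\}$. The letters $c$ and $C$ denote positive finite constants, depending only on the law of the environment, which may change from line to line.

\section{Proof of Theorem \ref{t:main}: an outline}
\label{s:outline}

Put $\varrho_0:=0$, and let $\varrho_1<\varrho_2<\cdots$ be the times at which the walk is at $\pa{\varnothing}$. The following lemma is proved at the end of Section~\ref{s:prelim}.

\begin{lemma}
\label{l:rho}
We have $\log\varrho_n/\log n\to1$, $\p$-almost surely.
\end{lemma}

For $B\subset\T$ and $r\in\mathbb R$, let
$$
 \gamma(B):=P_\omega(\text{the walk visits $B$ before time $\varrho_1$}),
 \qquad
 \HH_r:=\{x\in\T:V(x)\ge r\}.
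$$
As in \cite{HS}, the main task is to show that, $\P$-almost surely on non-extinction,
\begin{equation}
 \gamma(\HH_r)=\exp\big(-(1+o(1))\sqrt{2r}\,\big),\qquad r\to\infty.
 \label{key}
\end{equation}

Let us check that this suffices. Fix an environment satisfying \eqref{key}. The variables $\xi_n:=\max_{\varrho_{n-1}\le k\le\varrho_n}V(X_k)$ are i.i.d.\ under $P_\omega$, and $P_\omega(\xi_1\ge r)=\gamma(\HH_r)$. For $0<\varepsilon<1$ and $r_n^\pm:=\frac12(1\pm\varepsilon)^2(\log n)^2$, we get
$$
 P_\omega(\xi_n\ge r_n^+)=n^{-1-\varepsilon+o(1)},
 \qquad
 P_\omega\Big(\max_{i\le n}\xi_i<r_n^-\Big)\le\exp(-n^{\varepsilon+o(1)}).
$$
Both are summable, so $\max_{k\le\varrho_n}V(X_k)\sim\frac12(\log n)^2$ almost surely by the Borel--Cantelli lemma. Since the maximum is non-decreasing in time, Lemma~\ref{l:rho} turns this into Theorem~\ref{t:main}.

To prove \eqref{key}, we first show that $\gamma(\HH_r)$ may be replaced by the least total conductance of a set of edges separating $\HH_r$ from $\pa{\varnothing}$. Along a path, it is enough to consider cuts at records of $V$. Let $u_k$ be the mean cost of cutting every path at or before its $k$-th record. We shall find that
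$$
 u_{k+1}=u_k\Big(1-\frac{\mu+o(1)}{\log(1/u_k)}\Big),
$$
where $\mu$ is the mean ladder height of an associated random walk. Hence $\log(1/u_k)\sim\sqrt{2\mu k}$. The $k$-th record lies at height about $\mu k$, which gives the exponent $\sqrt{2r}$. A branching argument then leads from the mean to the almost sure estimate.

\section{Preliminaries: first moments and cutsets}
\label{s:prelim}

Let $(S_n)$ be, under a probability $\Q$, a random walk with $S_0=0$ and with step law given by $\E_\Q[g(S_1)]=\E[\sum_{|x|=1}\ee^{-V(x)}g(V(x))]$. Induction on $n$ gives the many-to-one formula: for Borel $g\ge0$,
\begin{equation}
 \E\Big[\sum_{|x|=n}\ee^{-V(x)}g(V(x_0),\dots,V(x_n))\Big]
 =\E_\Q[g(S_0,\dots,S_n)].
 \label{m21}
\end{equation}
After summation over $n$, it also applies to the set of vertices at which a given stopping rule stops the ancestral line. By \eqref{boundary} and \eqref{moments},
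$$
 \E_\Q(S_1)=0,\qquad
 \E_\Q(\ee^{-\delta S_1})<\infty,\qquad
 1<\E_\Q(\ee^{S_1})=\E(\nu)<\infty.
$$
In particular $S_1$ is non-degenerate and has exponential tails. Write $\overline S_n:=\max_{i\le n}S_i$. Let $\tau_1<\tau_2<\cdots$ be the times $n\ge1$ at which $S_n>\overline S_{n-1}$, and set
$$
 \mu:=\E_\Q(S_{\tau_1}),\qquad
 \zeta_\lambda:=\inf\{n\ge0:\overline S_n-S_n>\lambda\}.
$$
By Lemma~\ref{l:rw}\,(ii), $0<\mu<\infty$.

Let $W:=\sum_{|x|=1}\ee^{-V(x)}$ and $U:=\nu^{1+\delta}+\sum_{|x|=1}\ee^{-(1+\delta)V(x)}$. H\"older's inequality gives $W\le U^{(1+2\delta)/(1+\delta)^2}$, so we can fix $p\in(1,2]$ such that
\begin{equation}
 \E(W^p)<\infty.
 \label{Wp}
\end{equation}

A superscript $(x)$ indicates that a quantity is computed in the subtree rooted at $x$, with the potential $V(\cdot)-V(x)$. We use the branching property in its usual form (Jagers~\cite{J}): as $x$ ranges over a generation, or over the vertices at which a stopping rule stops, these marked subtrees are independent copies of $(\T,V)$, conditionally on the environment up to those vertices.

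\medskip

A {\bf cutset} for $B\subset\T$ is a set $\Pi\subset\T$ containing an ancestor of every vertex of $B$. Define\footnote{A diagonal extraction and Fatou's lemma show that $\kappa(B)$ is the supremum of $\kappa(B')$ over finite $B'\subset B$. This settles all questions of measurability.}
$$
 \kappa(B):=\inf\Big\{\sum_{x\in\Pi}\ee^{-V(x)}:\ \Pi\text{ is a cutset for }B\Big\}.
$$
The function $\kappa$ is subadditive, and $\kappa(B)\le\kappa(B')$ whenever each vertex of $B$ has an ancestor in $B'$. Cutting at the root, or at an ancestor of highest potential of each vertex, we see that
\begin{equation}
 \kappa(B)\le1,\qquad
 \kappa(B)\le\sum_{x\in B}\ee^{-\overline V(x)}\le\sum_{x\in B}\ee^{-V(x)}.
 \label{cut-ub}
\end{equation}
For a lower bound, let $A\subset\T\setminus\{\varnothing\}$ be a set of vertices with disjoint subtrees, and let $B_x$ be the part of $B$ in the subtree rooted at $x$. A cutset for $B$ either contains a strict ancestor of some $x\in A$, or contains, for each $x\in A$, a cutset for $B_x$ inside the subtree rooted at $x$. Therefore
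\begin{equation}
 \kappa(B)\ge\min\Big\{\inf_{x\in A}\ee^{-\overline V(\pa{x})},\ \sum_{x\in A}\ee^{-V(x)}\kappa^{(x)}(B_x)\Big\}.
 \label{cut-lb}
\end{equation}

We now relate $\kappa$ to the walk. The total conductance $\sum_{|x|=n}\ee^{-V(x)}$ of generation $n$ is a non-negative martingale, hence almost surely bounded, so the walk is recurrent by the Nash-Williams criterion. (For this and the other facts on networks, see \cite[Chapter~2]{LyPe}.) The mean number of visits to $x\in\T$ before $\varrho_1$ is thus the reversible measure of $x$, normalized to be $1$ at $\pa{\varnothing}$; this is the sum of the conductances at $x$. So the number $N_x$ of jumps from $x$ to $\pa{x}$ up to time $\varrho_1$ satisfies
\begin{equation}
 E_\omega(N_x)=\ee^{-V(x)}.
 \label{Nx}
\end{equation}

\begin{lemma}
\label{l:compare}
Almost surely, for all $B\subset\T$ and $n\ge1$,
\begin{equation}
 \gamma(B)\le\kappa(B)\le n^2\gamma(B)+\kappa(\T_n).
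 \label{compare}
\end{equation}
Moreover,
\begin{equation}
 \E[\kappa(\T_n)]\le C\exp(-c\,n^{1/3}).
 \label{depth}
\end{equation}
\end{lemma}

\begin{proof}
If $\Pi$ is a cutset for $B$ and the walk visits $B$ before $\varrho_1$, then $\sum_{x\in\Pi}N_x\ge1$. By \eqref{Nx}, this gives $\gamma(B)\le\kappa(B)$.

Next, let $B':=\{x\in B:|x|<n\}$, so that $\kappa(B)\le\kappa(B')+\kappa(\T_n)$. Let $h(x)$ be the probability that the walk started at $x$ hits $B'$ before $\pa{\varnothing}$. By recurrence, on the finite network formed by $\pa{\varnothing}$ and the generations less than $n$, the function $h$ is the voltage equal to $0$ at $\pa{\varnothing}$ and to $1$ on $B'$. Its energy equals the total current, all of which crosses the edge $\{\pa{\varnothing},\varnothing\}$ of conductance $1$:
$$
 \sum_{x\in\T:\,|x|<n}\ee^{-V(x)}\,[h(x)-h(\pa{x})]^2=h(\varnothing)\le\gamma(B).
$$
A path from $\pa{\varnothing}$ to $B'$ has at most $n$ edges, so the vertices $x$ with $|x|<n$ and $h(x)-h(\pa{x})\ge1/n$ form a cutset for $B'$. Hence $\kappa(B')\le n^2\gamma(B)$, which proves \eqref{compare}.

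Finally, let $D$ be the set of vertices at which $\overline V-V$ exceeds $\lambda$ for the first time along the ancestral line, and let $D'$ be the set of vertices of $\T_n$ with no ancestor in $D$. By \eqref{cut-ub},
$$
 \kappa(\T_n)\le\kappa(D)+\kappa(D')
 \le\ee^{-\lambda}\sum_{x\in D}\ee^{-V(x)}+\sum_{x\in D'}\ee^{-V(x)}.
$$
By \eqref{m21}, the mean of the right-hand side is at most $\ee^{-\lambda}+\Q(\zeta_\lambda>n)$. Taking $\lambda=n^{1/3}$ in Lemma~\ref{l:rw}\,(i) gives \eqref{depth}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:rho}]
If the walk does not visit $\T_n$ before $\varrho_1$, then $\varrho_1\le2\sum_{|x|<n}N_x$. By \eqref{Nx} and \eqref{m21}, this bound has mean $2n$ under $\p$. Choosing $n=\lceil(\log t)^4\rceil$, we deduce from Lemma~\ref{l:compare} that
$$
 \p(\varrho_1>t)\le\E[\kappa(\T_n)]+\frac{2n}t=O\Big(\frac{(\log t)^4}t\Big),
 \qquad t\to\infty.
$$
So for each $\alpha\in(0,1)$, $E_\omega(\varrho_1^\alpha)<\infty$ almost surely. Under $P_\omega$, the differences $\varrho_i-\varrho_{i-1}$, $i\ge2$, are independent copies of $1+\varrho_1$. The law of large numbers gives $\varrho_n^\alpha\le\sum_{i\le n}(\varrho_i-\varrho_{i-1})^\alpha=O(n)$ almost surely. Let $\alpha\uparrow1$, and note that $\varrho_n\ge n$.
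\end{proof}

\section{The ladder recursion and proof of Theorem \ref{t:main}}
\label{s:proof}

Let $F(r):=\kappa(\HH_r)$. This is a non-increasing function of $r$ with values in $[0,1]$.

\begin{lemma}
\label{l:mean}
As $r\to\infty$, $\E[F(r)]=\exp(-(1+o(1))\sqrt{2r}\,)$.
\end{lemma}

Call $x\in\T\setminus\{\varnothing\}$ a {\it record} if $V(x)>\overline V(\pa{x})$. For $k\ge1$, the {\bf ladder line} $\LL_k$ is the set of records $x$ such that $[\![\varnothing,x]\!]$ contains exactly $k$ records. Put $\LL_0:=\{\varnothing\}$ and
$$
 M:=\sum_{x\in\LL_1}\ee^{-V(x)}.
$$
By \eqref{m21}, $\E(M)=1$. Lemma~\ref{l:mean} will follow from an estimate on this single random variable.

\begin{lemma}
\label{l:step}
As $s\downarrow0$, both $\E(1-\ee^{-sM})$ and $\E(\min\{1,sM\})$ are of the form
$$
 s\Big(1-\frac{\mu+o(1)}{\log(1/s)}\Big).
$$
\end{lemma}

Subsection~\ref{ss:thm} derives the theorem from Lemma~\ref{l:mean}. Subsection~\ref{ss:mean} derives Lemma~\ref{l:mean} from Lemma~\ref{l:step}, which is proved in Subsection~\ref{ss:step}.

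\subsection{Proof of Theorem \ref{t:main}}
\label{ss:thm}

By Section~\ref{s:outline}, we have to prove \eqref{key}, and by monotonicity we may do so along the integers. By \eqref{depth}, Markov's inequality and the Borel--Cantelli lemma, almost surely $\kappa(\T_{r^2})\le\exp(-c\,r^{2/3})$ for all large integers $r$. In view of \eqref{compare} with $n=r^2$, it is therefore enough to show that, almost surely on non-extinction,
\begin{equation}
 F(r)=\exp\big(-(1+o(1))\sqrt{2r}\,\big).
 \label{F-as}
\end{equation}
The upper bound in \eqref{F-as} follows from Lemma~\ref{l:mean}, again by Markov's inequality and the Borel--Cantelli lemma. For the lower bound, put
$$
 \Theta:=\limsup_{r\to\infty}\frac{\log(1/F(r))}{\sqrt{2r}}\in[0,\infty]
$$
and fix $t\in(0,1)$. It suffices to prove that $\Theta\le t^{-3}$ almost surely on non-extinction.

We first show that this has positive probability. Let $L\ge1$ be an integer and $a:=\sqrt L$. Set $\G_0:=\{\varnothing\}$, and let $\G_{j+1}$ consist of the vertices $y\in\T_{(j+1)L}$ having an ancestor $x\in\G_j$ such that $V(y)\ge V(x)$ and $V\le V(x)+a$ on $[\![x,y]\!]$. Then $(\#\G_j)$ is a Galton--Watson process with finite mean, and by \eqref{m21},
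$$
 \E(\#\G_1)\ge\ee^{ta}\,\Q(S_L\ge ta,\ \overline S_L\le a).
$$
By Donsker's theorem the last probability has a positive limit as $L\to\infty$. We can thus fix $L$ such that $\E(\#\G_1)>\ee^{t^2a}$. A Galton--Watson process of finite mean $m>1$ has size $m^{j+o(j)}$ at time $j$, almost surely on survival (\cite[Section~I.10]{AN}). Hence the event
$$
 \mathscr E:=\{\#\G_j\ge\ee^{t^2aj}\text{ for all large }j\}
$$
has positive probability.

Let $r_j:=\frac12(t^3aj)^2$. Every $x\in\G_j$ satisfies $0\le V(x)\le\overline V(x)\le aj$, so \eqref{cut-lb} with $A=\G_j$ yields
$$
 F(r_j)\ge\ee^{-aj}\min\{1,\Sigma_j\},
 \qquad\text{where }\Sigma_j:=\sum_{x\in\G_j}F^{(x)}(r_j).
$$
Given $\G_j$, the terms of $\Sigma_j$ are i.i.d., lie in $[0,1]$, and have mean $\ee^{-(t^3+o(1))aj}$ by Lemma~\ref{l:mean}. Since ${\bf 1}_{\{\Sigma_j<1\}}\le\ee^{1-\Sigma_j}$, and $\ee^{-z}\le1-z/2$ on $[0,1]$,
$$
 \P\big(\Sigma_j<1,\ \#\G_j\ge\ee^{t^2aj}\big)
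 \le\exp\Big(1-\tfrac12\,\ee^{(t^2-t^3+o(1))aj}\Big).
$$
This is summable in $j$. Almost surely on $\mathscr E$, we therefore have $F(r_j)\ge\ee^{-aj}=\exp(-t^{-3}\sqrt{2r_j}\,)$ for all large $j$. As $F$ is monotone and $r_{j+1}/r_j\to1$, it follows that $\Theta\le t^{-3}$ almost surely on $\mathscr E$. So $\beta:=\P(\Theta>t^{-3})<1$.

We conclude by the usual zero--one argument for inherited properties. For $|x|=1$, \eqref{cut-lb} with $A=\{x\}$ gives $F(r)\ge\min\{1,\ee^{-V(x)}F^{(x)}(r-V(x))\}$, whence $\Theta\le\Theta^{(x)}$. Consequently $\beta\le\E(\beta^\nu)$. Let $q$ be the extinction probability of $\T$. Since $\E(z^\nu)<z$ for $q<z<1$, we get $\beta\le q$. But $\Theta=\infty$ on extinction, so $\{\Theta>t^{-3}\}$ coincides almost surely with extinction. This proves \eqref{F-as}, and the theorem.\qed

\subsection{Proof of Lemma \ref{l:mean}}
\label{ss:mean}

Let $K_k:=\kappa(\LL_k)$ and $u_k:=\E(K_k)$, so that $u_0=1$. We have
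\begin{equation}
 K_{k+1}=\min\Big\{1,\ \sum_{x\in\LL_1}\ee^{-V(x)}K_k^{(x)}\Big\}.
 \label{recursion}
\end{equation}
Indeed, the inequality $\le$ is obtained by cutting either at the root or inside each of the subtrees rooted on $\LL_1$. The inequality $\ge$ is \eqref{cut-lb} with $A=\LL_1$, because $\overline V(\pa{x})=0$ for $x\in\LL_1$.

Given the environment up to $\LL_1$, the $K_k^{(x)}$ are independent with mean $u_k$. Moreover, {\it each term of the sum in \eqref{recursion} lies in $[0,1]$}, since $V>0$ on $\LL_1$. For numbers $z_i\in[0,1]$ we have $\min\{1,\sum z_i\}\ge1-\prod(1-z_i)$, so
$$
 u_{k+1}\ge\E\Big[1-\prod_{x\in\LL_1}\big(1-\ee^{-V(x)}u_k\big)\Big].
$$
Using $1-z\le\ee^{-z}$ here, and the conditional Jensen inequality in \eqref{recursion}, we obtain
\begin{equation}
 \E(1-\ee^{-u_kM})\le u_{k+1}\le\E(\min\{1,u_kM\}).
 \label{sandwich}
\end{equation}

In particular $u_k>0$ for all $k$. Also $u_k\le\E[\kappa(\T_k)]\to0$, because $|x|\ge k$ on $\LL_k$. Thus $\ell_k:=\log(1/u_k)\to\infty$, and \eqref{sandwich} and Lemma~\ref{l:step} give $\ell_{k+1}=\ell_k+(\mu+o(1))/\ell_k$. Squaring, we find $\ell_{k+1}^2-\ell_k^2\to2\mu$. Hence
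\begin{equation}
 u_k=\exp\big(-(1+o(1))\sqrt{2\mu k}\,\big).
 \label{uk}
\end{equation}

It remains to pass from $\LL_k$ to $\HH_r$, for $r>0$. The first vertex of $\HH_r$ on an ancestral line is a record. So each vertex of $\HH_r$ has an ancestor in $\LL_k$, or in $\LL_j\cap\HH_r$ for some $1\le j\le k$. In the other direction, $\LL_k\subset\HH_r\cup(\LL_k\setminus\HH_r)$. By subadditivity, \eqref{cut-ub} and \eqref{m21},
$$
 u_k-\Q(S_{\tau_k}<r)\le\E[F(r)]\le u_k+k\,\Q(S_{\tau_k}\ge r).
$$
Fix $\varepsilon\in(0,1)$. Take $k=\lceil(1+\varepsilon)r/\mu\rceil$ on the left and $k=\lfloor(1-\varepsilon)r/\mu\rfloor$ on the right. By Lemma~\ref{l:rw}\,(ii), $S_{\tau_k}$ is a sum of $k$ i.i.d.\ positive variables with mean $\mu$ and a finite exponential moment. By the Chernoff bound, both probabilities are then exponentially small in $r$, so the error terms are negligible compared with $u_k$. Apply \eqref{uk} and let $\varepsilon\downarrow0$.\qed

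\subsection{Proof of Lemma \ref{l:step}}
\label{ss:step}

For large $\lambda$, let $I$ be the set of vertices all of whose ancestors have potential in $[-\lambda,0]$. Let $\partial I$ be the set of vertices outside $I$ whose parent is in $I$. Put
$$
 Y:=\sum_{x\in\partial I}\ee^{-V(x)},
 \qquad
 M_\lambda:=\sum_{x\in\partial I:\,V(x)>0}\ee^{-V(x)}\le\min\{M,Y\}.
$$
The walk $(S_n)$ leaves $[-\lambda,0]$ at time $\tau_1\wedge\zeta_\lambda$. So by \eqref{m21} and Lemma~\ref{l:rw}, $\E(Y)=1$ and, as $\lambda\to\infty$,
\begin{equation}
 \E(M_\lambda)=\Q(\tau_1<\zeta_\lambda)=1-\frac{\mu+o(1)}\lambda,
 \qquad
 \E\Big(\sum_{y\in I}\ee^{-V(y)}\Big)=\E_\Q(\tau_1\wedge\zeta_\lambda)\le C\lambda^2.
 \label{first}
\end{equation}
If $M\ne M_\lambda$, then some $x\in\partial I$ has $V(x)<-\lambda$, so that $Y>\ee^\lambda$. This has probability at most $\ee^{-\lambda}$. Hence
\begin{equation}
 \E(\min\{1,sM\})\le s\,\E(M_\lambda)+\ee^{-\lambda}.
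 \label{step-ub}
\end{equation}

Since $V\le0$ on $I$, \eqref{first} shows that $I$ is almost surely finite. By telescoping,
$$
 Y-1=\sum_{y\in I}\ee^{-V(y)}\,(W^{(y)}-1).
$$
Explore $I$ in breadth-first order, revealing at each step the children of one vertex and their potentials. When the turn of $y$ comes, $V(y)$ is known and $W^{(y)}$ is an independent copy of $W$, which has mean $1$. The terms of the sum, followed by zeros once $I$ is exhausted, are thus martingale differences. The inequality of von Bahr and Esseen~\cite{vBE} states that $\E(|\sum d_i|^p)\le2\sum\E(|d_i|^p)$ for finitely many martingale differences $d_i$ and $1\le p\le2$. Together with Fatou's lemma, \eqref{Wp} and \eqref{first}, it gives
$$
 \E(|Y-1|^p)\le2\,\E(|W-1|^p)\,\E\Big(\sum_{y\in I}\ee^{-pV(y)}\Big)
 \le C\lambda^2\ee^{(p-1)\lambda},
$$
where we used $V\ge-\lambda$ on $I$. As $M_\lambda\le Y$, a bound of the same form holds for $\E(M_\lambda^p)$. Since $M\ge M_\lambda$ and $1-\ee^{-z}\ge z-z^p$ for all $z\ge0$,
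\begin{equation}
 \E(1-\ee^{-sM})\ge s\,\E(M_\lambda)-Cs\lambda^2(s\ee^\lambda)^{p-1}.
 \label{step-lb}
\end{equation}

Fix $\varepsilon\in(0,1)$ and write $\ell:=\log(1/s)$. Take $\lambda=(1+\varepsilon)\ell$ in \eqref{step-ub} and $\lambda=(1-\varepsilon)\ell$ in \eqref{step-lb}. In each case the last term is $o(s/\ell)$, so by \eqref{first},
$$
 s\Big(1-\frac{\mu+o(1)}{(1-\varepsilon)\ell}\Big)
 \le\E(1-\ee^{-sM})\le\E(\min\{1,sM\})
 \le s\Big(1-\frac{\mu+o(1)}{(1+\varepsilon)\ell}\Big).
$$
Letting $\varepsilon\downarrow0$ finishes the proof.\qed

\appendix
\section{Three estimates for one-dimensional random walks}
\label{s:appendix}

The walk $(S_n)$ of Section~\ref{s:prelim} is centred and non-degenerate, and $\E_\Q(\ee^{S_1}+\ee^{-\delta S_1})<\infty$. The following facts are classical; (iii) is essentially \cite[Lemma~A.1\,(ii)]{HS}.

\begin{lemma}
\label{l:rw}
{\rm (i)} For all large $\lambda$ and all $n\ge0$, $\Q(\zeta_\lambda>n)\le C\ee^{-cn/\lambda^2}$. In particular, $\E_\Q(\zeta_\lambda)\le C\lambda^2$.

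{\rm (ii)} We have $\E_\Q(\ee^{S_{\tau_1}})<\infty$.

{\rm (iii)} As $\lambda\to\infty$, $\lambda\,\Q(\zeta_\lambda<\tau_1)\to\mu$.
\end{lemma}

\begin{proof}
(i) Let $m:=\lceil\lambda^2\rceil$. By the central limit theorem, $\Q(S_m<-\lambda)\ge c$ for large $\lambda$. On $\{\zeta_\lambda>n\}$, none of the independent increments $S_{jm}-S_{(j-1)m}$, $1\le j\le n/m$, is less than $-\lambda$. So $\Q(\zeta_\lambda>n)\le(1-c)^{\lfloor n/m\rfloor}$.

(ii) Reversing the first $n$ steps preserves $S_n$ and turns $\{\tau_1>n\}$ into $\{S_n=\min_{i\le n}S_i\}$, the event that $n$ is a weak descending ladder epoch. Let $Z\le0$ be the first weak descending ladder height. Then $b:=\E_\Q(\ee^Z)<1$, and $\sum_{n\ge0}\E_\Q(\ee^{S_n};\,\tau_1>n)=\sum_{j\ge0}b^j$. Therefore
$$
 \E_\Q(\ee^{S_{\tau_1}})\le\sum_{n\ge0}\E_\Q(\ee^{S_{n+1}};\,\tau_1>n)
 =\frac{\E_\Q(\ee^{S_1})}{1-b}<\infty.
$$

(iii) Let $T:=\tau_1\wedge\zeta_\lambda$, the exit time from $[-\lambda,0]$. By (i) and Wald's identity, $\E_\Q(S_T)=0$. By monotone convergence,
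$$
 \E_\Q(-S_T;\,\zeta_\lambda<\tau_1)=\E_\Q(S_{\tau_1};\,\tau_1<\zeta_\lambda)\to\mu,
 \qquad\lambda\to\infty.
$$
On $\{\zeta_\lambda<\tau_1\}$ we have $\lambda\le-S_T\le\lambda+\sqrt\lambda+R$, where $R$ is the sum of those $|S_i-S_{i-1}|$, $1\le i\le T$, which exceed $\sqrt\lambda$. By Wald's identity, (i) and the exponential tails of $S_1$,
$$
 \E_\Q(R)=\E_\Q(T)\,\E_\Q\big(|S_1|;\,|S_1|>\sqrt\lambda\,\big)\to0.
$$
The claim follows.
\end{proof}

\end{document}
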